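\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{a4wide}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{Theorem}[definition]{Theorem}
\newtheorem{Proposition}[definition]{Proposition}
\newtheorem{Lemma}[definition]{Lemma}
\newtheorem{Corollary}[definition]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\newtheorem{exm}[definition]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\vphi}{\varphi}
\newcommand{\sse}{\subseteq}
\newcommand{\Om}{\Omega}
\newcommand{\Ex}{\mathcal E}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dist}{\mathrm{dist}}

\begin{document}

\title{Null distance and the Hawking--King--McCarthy theorem\\ for Lipschitz spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}
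\maketitle

\begin{abstract}
By a theorem of Hawking, King and McCarthy, the chronological order of a smooth strongly causal spacetime determines its differentiable structure and its conformal metric. We extend this theorem to locally Lipschitz metrics. In dimension at least three, every chronological isomorphism is a conformal diffeomorphism of class $C^{1,\beta}$ for all $\beta<1$, and it is a $C^{1,1}$-isometry if it also preserves time separation or volume. The Lipschitz threshold is sharp: for every $p<\infty$ we construct two globally hyperbolic spacetimes with $W^{1,p}_{\mathrm{loc}}$-metrics that have the same order, time separation and volume, but are not related by any conformal $C^1$-diffeomorphism.
\end{abstract}

\section{Introduction}

The causal order of a spacetime carries almost all of its geometry. For Minkowski space this was discovered by Alexandrov \cite{Ale67} and Zeeman \cite{Zee64}. In the curved case it follows from the work of Hawking, King and McCarthy \cite{HKM76} that a bijection between smooth strongly causal spacetimes of dimension at least three which preserves the chronological relation in both directions is a smooth conformal diffeomorphism. Malament \cite{Mal77} later relaxed the causality assumption. Such a spacetime is therefore determined by its time separation function, and also by its order together with its volume measure. The latter fact is the starting point of causal set theory \cite{BLMS87}.

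Non-smooth Lorentzian geometry takes this theorem as its premise. Lorentzian length spaces \cite{KS18} and Lorentzian Gromov--Hausdorff limits \cite{MS22,MS25} are compared by means of order and time separation, and timed metric spaces by means of a time function and a distance \cite{CPS25}. Spacetimes with Lipschitz metrics, which model impulsive gravitational waves and thin shells of matter, are basic examples in this theory, see e.g.\ \cite{BS26}. One thus needs to know whether these data still determine the differentiable structure and the metric tensor. The classical proof gives no answer. It builds coordinates from smooth light cones in convex neighbourhoods, whereas for metrics below $C^{1,1}$ such neighbourhoods need not exist and geodesics may branch \cite{SS18}. To our knowledge the question has been open in every regularity class below $C^{1,1}$. Its Riemannian counterpart is settled: distance preserving maps between $C^{0,\alpha}$-metrics are $C^{1,\alpha}$-isometries for all $0<\alpha<1$, see \cite{CH70,Tay06}.

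A tool that needs no geodesics is the null distance of Sormani and Vega \cite{SV16}. Kunzinger and Steinbauer \cite{KS22}, building on \cite{AB22}, showed that it turns non-smooth Lorentzian spaces into metric spaces, that it can be estimated by comparison with products, and that it converges uniformly when the warping functions of generalized cones do. We use their comparison with products, and phrase in terms of the null distance some of our estimates for a map between two spacetimes and for the blow-ups of this map.

In this work we answer the above question and find the exact threshold. We prove that \emph{every chronological isomorphism between strongly causal spacetimes of dimension at least three with locally Lipschitz metrics is a conformal diffeomorphism of class $C^{1,\beta}$ for all $\beta<1$} (Theorem \ref{th:main}). It need not be $C^{1,1}$, but it is a $C^{1,1}$-isometry if it preserves the time separation or the volume (Corollary \ref{cor:isometry}). On the other hand, \emph{the theorem fails for $W^{1,p}_{\mathrm{loc}}$-metrics for every $p<\infty$}, hence for $C^{0,\alpha}$-metrics for every $\alpha<1$, even if the spacetimes are globally hyperbolic and time separation and volume are preserved as well (Theorem \ref{th:counter}). The main new step is an inequality which bounds the stretching of null distances at a point by the stretching at two points of its light cone (Lemma \ref{lem:two_point}). It spreads Lebesgue's differentiation theorem from four points to a whole neighbourhood.

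The closest earlier results known to us concern spacetime extensions. Sbierski \cite{Sbi24} proved a local uniqueness theorem for Lipschitz extensions of a smooth spacetime and showed that it fails for H\"older extensions, and Cameron and Sbierski \cite{CS25} found continuous extensions with the same topology but different $C^1$-structures. There the map is a smooth isometry from the outset and the issue is its behaviour at the boundary, while here no regularity of the map is given. Our counterexample is in the same spirit as theirs. Some of our tools also have precursors. The deformations of causal curves in Section \ref{sec:nulldist} refine an argument of Chru\'sciel and Grant \cite{CG12}. Transporting regularity along light rays is the idea behind \cite{HKM76}, and spreading it from a few good points is a standard device for functional equations \cite{Jar05}. Finally, Section \ref{sec:blowup} is an improvement of flatness argument in the tradition of the stability theory for Liouville's theorem \cite{Res94}.
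\medskip

The paper is organized as follows. Section \ref{sec:prelim} recalls the results we use. In Section \ref{sec:nulldist} we study the null distance and the light cones of Lipschitz metrics. Section \ref{sec:iso} contains the regularity theory of causal isomorphisms, and Section \ref{sec:sharp} shows that it is optimal.
\medskip

We end the introduction by fixing notation. Manifolds are smooth, connected, Hausdorff, second countable and of dimension $n\ge3$. A \emph{spacetime} $(M,g)$ is a manifold with a continuous, time oriented metric of signature $(-,+,\dots,+)$, and we call it a \emph{Lipschitz spacetime} if $g$ is locally Lipschitz. Causal (timelike) curves are locally Lipschitz with future directed causal (timelike) derivative almost everywhere. They define the relations $\le$ and $\ll$, the sets $J^\pm$ and $I^\pm$, and the time separation $\rho$. We write $\le_U$ and $\ll_U$ for the relations of an open subset $U$, viewed as a spacetime. Strong causality means that every point has arbitrarily small causally convex neighbourhoods. Points of $\R^n=\R\times\R^{n-1}$ are written as $x=(t(x),\xi(x))$, the standard basis is $e_0,\dots,e_{n-1}$, and $\eta=-dt^2+|d\xi|^2$ is the Minkowski metric. Lines in the direction $e_0$ are called \emph{vertical}. By $|\cdot|$ we denote the Euclidean norm and the corresponding operator norms, and $B_r$ is the open Euclidean ball of radius $r$ around $0$. For two points $x,y$ we put $\Delta t=t(y)-t(x)$ and $\Delta\xi=\xi(y)-\xi(x)$.

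\section{Preliminaries}\label{sec:prelim}

Elementary causality theory remains valid in Lipschitz spacetimes \cite[Sec.\ 1]{CG12}: the relation $\ll$ is open, $x\le y\ll z$ and $x\ll y\le z$ both imply $x\ll z$, and $J^\pm(x)\sse\overline{I^\pm(x)}$. Moreover, $\rho(x,y)>0$ if and only if $x\ll y$ \cite[Sec.\ 5]{KS18}. Following \cite{Sae16}, a spacetime with a continuous metric is \emph{globally hyperbolic} if it is non-totally imprisoning and its causal diamonds are compact. It is shown there that this follows from the existence of a Cauchy hypersurface, and that it implies strong causality and closedness of the relation $\le$.
\medskip

A \emph{time function} is a continuous function $\tau$ that increases strictly along causal curves. A \emph{piecewise causal curve} $\gamma$ consists of finitely many causal curves, each traversed forwards or backwards. If $x_0,\dots,x_k$ are its break points, including the endpoints, its \emph{null length} is $\hat L_\tau(\gamma)=\sum_i|\tau(x_i)-\tau(x_{i-1})|$. The \emph{null distance} $\hat d_\tau(x,y)$ is the infimum of the null lengths of all piecewise causal curves from $x$ to $y$. It is a pseudometric, and directly from the definition (cf.\ \cite{SV16}, \cite[Sec.\ 3]{KS22}) one has
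\begin{align}
\hat d_\tau(x,y)&=\tau(y)-\tau(x) &&\text{if } x\le y,\label{eq:causal}\\
\hat d_\tau(x,y)&\le 2(\tau(q)-\tau(p)) &&\text{if } x,y\in J^+(p)\cap J^-(q).\label{eq:diamond}
\end{align}
For the product metric $-dt^2+f^2|d\xi|^2$ on $\R^n$ with a constant $f>0$ and $\tau=t$, the null distance is
\begin{equation}\label{eq:product}
\max(|\Delta t|,f|\Delta\xi|),
\end{equation}
see \cite[Sec.\ 4]{KS22}. In this case the converse of \eqref{eq:causal} holds as well.
\medskip

By a \emph{similarity} we mean a map $p\mapsto c+Ap$ of $\R^n$, where $A$ is a positive multiple of a Lorentz transformation. We will use the following three classical results, of which the first two require $n\ge3$.
\begin{itemize}
\item[(A)] A bijection of $(\R^n,\eta)$ that preserves $\le$ in both directions is a similarity \cite{Ale67,Zee64,Rot66}.
\item[(B)] A smooth vector field $v$ on a ball that satisfies $\eta(\ell,\partial_\ell v)=0$ for all null vectors $\ell$, i.e., a conformal Killing field, has the form $v(p)=c+Bp+Q(p)$. Here $Q$ is homogeneous quadratic and $B$ belongs to the Lie algebra of the linear similarities \cite[Ch.\ 1]{Sch08}.
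\item[(C)] Let $0<\beta<1$. If a map differs from an affine map by at most $Cr^{1+\beta}$ on every sufficiently small ball of radius $r$, with locally uniform $C$, then it is locally of class $C^{1,\beta}$ \cite{Cam64}.
\end{itemize}

\section{The null distance in Lipschitz spacetimes}\label{sec:nulldist}

Our arguments are local, so we begin by setting up a class of model metrics. In this section and in Section \ref{sec:lip}, $C$ denotes constants that depend only on $n$. Throughout, $\delta_n>0$ is a constant depending only on $n$, which will be decreased finitely many times.

\begin{definition}
Let $0<\delta\le\frac1{10}$. A \emph{$\delta$-metric} is a continuous Lorentzian metric $g$ on $\R^n$, time oriented by $e_0$, with $|g_x-\eta|\le\delta$ for all $x$. It is a \emph{Lipschitz $\delta$-metric} if, in addition, $|g_x-g_y|\le\delta|x-y|$ for all $x,y$. We write $\hat d_g$ for its null distance with respect to $t$, and we set $\kappa(\delta):=\sqrt{(1+\delta)/(1-\delta)}\le1+2\delta$.
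\end{definition}

Comparison with products gives the following estimates. In particular, the null distances of $\delta$-metrics converge locally uniformly to that of Minkowski space when the metrics do.

\begin{Lemma}\label{lem:comparison}
Let $g$ be a $\delta$-metric and $\kappa=\kappa(\delta)$. Then $\le$ is closed, and for $x,y\in\R^n$:
\begin{itemize}
\item[(i)] $\kappa|\Delta\xi|\le\Delta t\ \Rightarrow\ x\le y\ \Rightarrow\ |\Delta\xi|\le\kappa\Delta t$.
\item[(ii)] $\max(|\Delta t|,\kappa^{-1}|\Delta\xi|)\le\hat d_g(x,y)\le\max(|\Delta t|,\kappa|\Delta\xi|)$.
\item[(iii)] If $x,y\in B_R$, then the relation $x\le y$ and the number $\hat d_g(x,y)$ depend only on the restriction of $g$ to $B_{5R}$. If moreover $|g-\eta|\le\delta'\le\delta$ on $B_{5R}$, then (i) and (ii) hold for $x,y$ with $\kappa=\kappa(\delta')$.
\end{itemize}
\end{Lemma}
\begin{proof}
The causal cones of $g$ lie between those of $-dt^2+\kappa^{\pm2}|d\xi|^2$. This gives (i), and (ii) follows from \eqref{eq:product} because widening the cones decreases the null distance. The level sets of $t$ are Cauchy hypersurfaces, so $\le$ is closed. Since $1+\kappa^2\le\frac94$, the Euclidean length of a piecewise causal curve is at most $\frac32$ times its null length. Hence causal curves, and piecewise causal curves of almost minimal null length, between points of $B_R$ stay in $B_{5R}$. For the last claim, compose the coefficients of $g$ with the nearest point projection onto $\overline{B_{5R}}$, which yields a $\delta'$-metric.
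\end{proof}

A \emph{$\delta$-chart} at a point $p$ of a spacetime is a chart onto $B_5$, centred at $p$, in which a constant multiple of the metric is the restriction of a $\delta$-metric. Such charts exist for every $\delta$ and with arbitrarily small domain: start from a chart with $g_0=\eta$, rescale, and extend the coefficients by the nearest point projection. In a Lipschitz spacetime this produces Lipschitz $\delta$-metrics. If $U$ is the domain of the chart, then by Lemma \ref{lem:comparison} the relation $\le_U$ agrees on $B_1$ with that of the $\delta$-metric. Causal curves in $U$ between points close to $p$ are short, so near $p$ this relation does not depend on the chart.

\begin{definition}
A homeomorphism $\vphi:M\to M'$ between spacetimes is a \emph{local causal isomorphism} if every $p\in M$ has a neighbourhood $V$ such that
\[
x\le_Uy\iff\vphi(x)\le_{U'}\vphi(y)\qquad(x,y\in V),
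\]
where $U$ and $U'$ are the domains of $\delta$-charts at $p$ and $\vphi(p)$. If $V,V'\sse\R^n$ are open and $g,g'$ are $\delta$-metrics, a \emph{causal isomorphism} $V\to V'$ is a homeomorphism that carries the causal relation of $(\R^n,g)$, restricted to $V$, onto that of $(\R^n,g')$, restricted to $V'$.
\end{definition}

This notion covers the usual hypotheses:

\begin{Lemma}\label{lem:global_local}
A bijection $\vphi:M\to M'$ between Lipschitz spacetimes is a local causal isomorphism in each of the following cases:
\begin{itemize}
\item[(i)] $\vphi$ is a homeomorphism, and $\vphi$ and $\vphi^{-1}$ map causal curves to causal curves, up to parametrization.
\item[(ii)] $M$ and $M'$ are strongly causal, and $x\ll y\Leftrightarrow\vphi(x)\ll\vphi(y)$.
\item[(iii)] $M$ and $M'$ are globally hyperbolic, and $x\le y\Leftrightarrow\vphi(x)\le\vphi(y)$.
\end{itemize}
\end{Lemma}
\begin{proof}
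(i) Causal curves in $U$ between points close to $p$ stay in $\vphi^{-1}(U')$, and likewise for the inverse.

(ii) The sets $I^+(x)\cap I^-(y)$ form a basis of the topology, so $\vphi$ is a homeomorphism. By strong causality $\ll$ agrees with $\ll_U$ near $p$, and the closure of $\ll_U$ near $p$ is $\le_U$. The same holds in $M'$.

(iii) Let $a_j\ll p\ll b_j$ converge monotonically to $p$ along a timelike curve. The diamonds $J^+(a_j)\cap J^-(b_j)$ are nested neighbourhoods of $p$ with intersection $\{p\}$. Their images are nested causal diamonds, hence compact, with intersection $\{\vphi(p)\}$. They therefore shrink to $\vphi(p)$, and $\vphi$ is continuous. By symmetry it is a homeomorphism, and $\le$ agrees with $\le_U$ near $p$ by strong causality.
\end{proof}

For a $\delta$-metric we describe the light cones by the arrival time $T(x,\zeta):=\min\{t\mid x\le(t,\zeta)\}$, where $\zeta\in\R^{n-1}$. We put
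\begin{equation}\label{eq:sigma}
\sigma(x,y):=t(y)-T(x,\xi(y))=:\Delta t-|\Delta\xi|-E(x,y).
\end{equation}
Thus $x\le y$ if and only if $\sigma(x,y)\ge0$, and $|E|\le2\delta|\Delta\xi|$ by Lemma \ref{lem:comparison} (i). For Lipschitz metrics the deviation $E$ from the flat light cones is small in the Lipschitz norm, too. This is what fails below the threshold.

\begin{Proposition}\label{prop:cones}
There are constants $C_n$ and $\delta_n$, with $C_n\delta_n\le\frac1{10}$, such that for every Lipschitz $\delta$-metric with $\delta\le\delta_n$ the following holds.
\begin{itemize}
\item[(i)] On the set $\{0<|\Delta\xi|<4\}$ we have, locally,
\[
|E(\tilde x,\tilde y)-E(x,y)|\le C_n\delta\,(|\tilde x-x|+|\tilde y-y|).
\]
\item[(ii)] If $x\le y$ and $|\Delta\xi|<4$, then $x+se_0\le y+2se_0$ for all $s\ge0$.
\end{itemize}
\end{Proposition}
\begin{proof}
(i) Let $r:=|\xi(y)-\xi(x)|\in(0,4)$ and $\eps:=|\tilde x-x|+|\tilde y-y|\le r/2$. There are $\lambda>0$ and a rotation $R$ of $\R^{n-1}$ with
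\[
\lambda R(\xi(y)-\xi(x))=\xi(\tilde y)-\xi(\tilde x),\qquad|\lambda-1|+|R-\id|\le C\eps/r.
\]
For $\mu\in[0,1]$ consider the affine map
\[
S(p):=\tilde x+\lambda\big((1+\mu)(t(p)-t(x)),\,R(\xi(p)-\xi(x))\big).
\]
Let $\gamma$ be a causal curve from $x$ to $(T(x,\xi(y)),\xi(y))$, parametrized by $t$. It stays within distance $Cr$ of $x$, so $|S(p)-p|\le C(\eps+\mu r)$ along $\gamma$. If $v=(1,\bar v)$ is the tangent of $\gamma$ at $p$, then that of $S\circ\gamma$ is $\lambda w$ with $w=(1+\mu,R\bar v)$. We have $|w-v|\le C(\eps/r+\mu)$ and $\eta(w,w)\le\eta(v,v)-2\mu$. Since $g_p(v,v)\le0$ and $r<4$, the two bounds on $g-\eta$ give
\[
g_{S(p)}(w,w)\le-2\mu+C\delta\big(|S(p)-p|+|w-v|\big)\le-2\mu+C'\delta(\eps/r+\mu),
\]
with $C'$ depending only on $n$. If $C'\delta\le1$, the choice $\mu=C'\delta\eps/r$ makes the right hand side non-positive. Then $S\circ\gamma$ is a causal curve from $\tilde x$ to a point on the vertical line through $\tilde y$. As $T(x,\xi(y))-t(x)=r+E(x,y)$, this shows that
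\[
\lambda r+E(\tilde x,\tilde y)\le\lambda(1+\mu)(r+E(x,y)).
\]
Using $|E(x,y)|\le2\delta r$, we arrive at
\[
E(\tilde x,\tilde y)-E(x,y)\le(\lambda-1)E(x,y)+\lambda\mu(r+E(x,y))\le C\delta\eps.
\]
Exchanging the two pairs gives the opposite inequality.

(ii) This is clear if $\Delta\xi=0$. Otherwise (i), applied along the path $s\mapsto(x+se_0,y+2se_0)$, yields $\sigma(x+se_0,y+2se_0)\ge\sigma(x,y)+s-3C_n\delta s\ge0$.
\end{proof}

We next show that the null distance of a Lipschitz spacetime encodes causality locally. For smooth metrics this is due to Sakovich and Sormani \cite{SS23}. Here we call a time function $\tau$ \emph{locally anti-Lipschitz} if every point has a chart with domain $U$ and a constant $c>0$ such that $\tau(y)-\tau(x)\ge c|y-x|$ whenever $x\le_Uy$.

\begin{Proposition}\label{prop:encoding}
Let $\tau$ be a locally anti-Lipschitz time function on a Lipschitz spacetime $M$. Then $\hat d_\tau$ is a metric that induces the manifold topology. Every $p\in M$ has a $\delta$-chart with domain $U$ and a neighbourhood $V$ such that
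\[
x\le_Uy\iff\hat d_\tau(x,y)=\tau(y)-\tau(x)\qquad(x,y\in V).
\]
\end{Proposition}
\begin{proof}
Take a chart $U\cong B_5$ given by a Lipschitz $\delta$-metric in which the anti-Lipschitz inequality holds. A piecewise causal curve in $U$ has Euclidean length at most $\hat L_\tau/c$. Hence one that starts in $B_1$ and has null length less than $c$ stays in $B_2$. Together with \eqref{eq:diamond} and the continuity of $\tau$, this gives the first claim.

Let $V\sse B_1$ be a neighbourhood of $p$ on which $\tau$ oscillates by less than $c/2$. The implication from left to right is \eqref{eq:causal}. Suppose that the equality holds, let $0<\eps<c/2$, and choose a piecewise causal curve $\gamma$ from $x$ to $y$ with $\hat L_\tau(\gamma)\le\tau(y)-\tau(x)+\eps$. We parametrize it by Euclidean arclength on $[0,l]$, where $l\le1$. Its past directed pieces have total null length at most $\eps/2$, hence total Euclidean length at most $\eps/(2c)$. Define $w:[0,l]\to\R^n$ by $w(0)=0$, by $\dot w=-\dot\gamma$ on the past directed pieces and by $\dot w=|w|e_0$ on the future directed ones. Gronwall's inequality gives $|w|\le2\eps/c$. The curve $\gamma+w$ is constant on the past directed pieces. On the others, $g_{\gamma+w}(\dot\gamma,\dot\gamma)\le\delta|w|$ and $g_{\gamma+w}(\dot\gamma,e_0)\le-\frac12$, so $\dot\gamma+|w|e_0$ is causal at $\gamma+w$. Thus $x\le y+w(l)$ for the $\delta$-metric. Letting $\eps\to0$ and using Lemma \ref{lem:comparison}, we obtain $x\le_Uy$.
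\end{proof}

\section{Causal isomorphisms}\label{sec:iso}

We first show that a local causal isomorphism is locally bi-Lipschitz with respect to the null distances of $\delta$-charts. This provides the compactness needed to take blow-ups, from which we then obtain differentiability.

\subsection{The Lipschitz estimate}\label{sec:lip}

Let $g,g'$ be Lipschitz $\delta$-metrics with $\delta\le\delta_n$, and let $\vphi:V\to V'$ be a causal isomorphism with $V\sse B_1$. We denote the function \eqref{eq:sigma} of $g'$ by $\sigma'$. For $x'=\vphi(x)\in V'$ we define the \emph{stretching}
\[
D(x'):=\limsup_{s\downarrow0}\frac{\hat d_{g'}(\vphi(x),\vphi(x+se_0))}{\hat d_g(x,x+se_0)}
=\limsup_{s\downarrow0}\frac{t(\vphi(x+se_0))-t(\vphi(x))}{s}\in[0,\infty],
\]
where the equality is \eqref{eq:causal}. The function $t\circ\vphi$ is increasing on vertical segments. By Lebesgue's theorem it is differentiable almost everywhere on each of them, so \emph{$D$ is finite on a dense subset of $V'$}. We say that $y'$ is \emph{seen from $x'$ in the direction $k$} if $\sigma'(x',y')=0$, $0<|\xi(y')-\xi(x')|<4$, and $k$ is the unit vector in the direction of $\xi(y')-\xi(x')$.

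\begin{Lemma}\label{lem:two_point}
Let $x',y_1',y_2'\in V'$ and suppose that $y_1',y_2'$ are seen from $x'$ in directions $k_1,k_2$ with $|k_1+k_2|\le\frac12$. Then
\[
D(x')\le6\,\big(D(y_1')+D(y_2')\big).
\]
\end{Lemma}
\begin{proof}
Let $x,y_1,y_2$ be the preimages of the three points, so that $x\le y_i$. For small $s>0$ put
\[
w:=\vphi(x+se_0)-x',\qquad w_i:=\vphi(y_i+2se_0)-y_i'.
\]
These vectors tend to $0$ with $s$. By Lemma \ref{lem:comparison} (i) they satisfy $|\xi(w)|\le\frac65t(w)$ and $|w|\le\frac32t(w)$, and likewise for $w_i$. Proposition \ref{prop:cones} (ii), applied to $g$, gives $x+se_0\le y_i+2se_0$, and therefore $\sigma'(x'+w,y_i'+w_i)\ge0$. We now use Proposition \ref{prop:cones} (i) for $g'$, together with the inequality $|a+b|\ge|a|+\frac{a}{|a|}\cdot b$. For small $s$ this yields
\begin{align*}
0&\le\sigma'(x'+w,y_i'+w_i)-\sigma'(x',y_i')\\
&\le t(w_i)-t(w)-k_i\cdot\big(\xi(w_i)-\xi(w)\big)+\tfrac1{10}\big(|w|+|w_i|\big).
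\end{align*}
Summing over $i$ we obtain
\[
2t(w)-(k_1+k_2)\cdot\xi(w)-\tfrac15|w|\le\sum_{i=1}^2\Big(t(w_i)+|\xi(w_i)|+\tfrac1{10}|w_i|\Big).
\]
The left hand side is at least $t(w)$, and the right hand side is at most $3(t(w_1)+t(w_2))$. Divide by $s$ and let $s\downarrow0$.
\end{proof}

The directions in this lemma are measured in the target only. This matters, because at this stage we know nothing about how $\vphi$ distorts angles. Applying the lemma twice, we can reach a whole neighbourhood from four fixed points. It is here that $n\ge3$ enters.

\begin{Proposition}\label{prop:lipschitz}
Every local causal isomorphism between Lipschitz spacetimes is locally bi-Lipschitz.
\end{Proposition}
\begin{proof}
By symmetry it suffices to show that $\vphi$ is Lipschitz near a given point. In charts we are in the above situation, with $0\in V$ and $\vphi(0)=0$. For $0<r\le1$ the coefficients $g'_{rx}$ again define a Lipschitz $\delta$-metric. So after composing $\vphi$ with a dilation we may assume that $B_4\sse V'$.

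For $i,j\in\{1,-1\}$ let
\[
z_i^0:=e_0+ie_1,\qquad y_{ij}^0:=2e_0+ie_1+je_2.
\]
Write $\sigma_\eta(x,y)=\Delta t-|\Delta\xi|$, and on the span $\Pi$ of $e_0,e_1,e_2$ consider the map
\[
F_i^0(z):=\big(\sigma_\eta(0,z),\,\sigma_\eta(z,y^0_{i,1}),\,\sigma_\eta(z,y^0_{i,-1})\big)\in\R^3.
\]
It vanishes at $z_i^0$, where its differential has the linearly independent rows $(1,-i,0)$, $(-1,0,1)$ and $(-1,0,-1)$. By the homotopy invariance of the Brouwer degree there are a closed ball $Z_i\sse\Pi$ around $z_i^0$, of radius at most $\frac1{100}$, and an absolute constant $c_0>0$ such that every continuous $F:Z_i\to\R^3$ with $\sup|F-F_i^0|<c_0$ has a zero. Since $|\sigma'-\sigma_\eta|\le2\delta|\Delta\xi|$, we can choose $\delta_n$ and $r_0\le\frac1{100}$ so small that
\[
F_i(z):=\big(\sigma'(x',z),\,\sigma'(z,y_{i,1}),\,\sigma'(z,y_{i,-1})\big)
\]
is such a map whenever $|x'|<r_0$ and $|y_{ij}-y_{ij}^0|<r_0$. Its continuity follows from Proposition \ref{prop:cones}.

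Fix four points $y_{ij}$ with $|y_{ij}-y_{ij}^0|<r_0$ and $D(y_{ij})<\infty$. Given any $x'\in B_{r_0}$, let $z_i\in Z_i$ be a zero of $F_i$. Then $z_i$ is seen from $x'$ in a direction within $\frac1{10}$ of $ie_1$, and $y_{ij}$ is seen from $z_i$ in a direction within $\frac1{10}$ of $je_2$. Lemma \ref{lem:two_point} gives
\[
D(x')\le6\big(D(z_1)+D(z_{-1})\big)\le36\sum_{i,j}D(y_{ij})=:L<\infty,
\]
and $L$ does not depend on $x'$. So on vertical segments near $0$ the continuous increasing function $t\circ\vphi$ has upper right Dini derivative at most $L$ at every point, and it is therefore $L$-Lipschitz on them.

Finally, let $x,y$ be close to $0$ and $s:=|x-y|$. Both points lie in the causal diamond with vertices $x\pm3se_0$. Hence by \eqref{eq:diamond}
\[
\hat d_{g'}(\vphi(x),\vphi(y))\le2\big(t(\vphi(x+3se_0))-t(\vphi(x-3se_0))\big)\le12L|x-y|,
\]
and the claim follows from Lemma \ref{lem:comparison} (ii).
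\end{proof}

\subsection{Blow-ups and differentiability}\label{sec:blowup}

Once the map is known to be bi-Lipschitz, H\"older continuity of the metrics suffices. So let $g,g'$ be $\delta$-metrics, $\delta\le\delta_n$, with $\alpha$-H\"older coefficients, where $0<\alpha\le1$. Let $\vphi:V\to V'$ be a bi-Lipschitz causal isomorphism and let $K\sse V$ be compact. Implicit constants may now depend on these data. For $x\in K$ choose matrices $P_x,P_x'$ within $O(\delta)$ of the identity such that $P_x^*g_x=\eta=(P'_x)^*g'_{\vphi(x)}$, and set
\[
f_{x,r}(p):=\frac1r(P_x')^{-1}\big(\vphi(x+rP_xp)-\vphi(x)\big).
\]
These maps fix $0$ and are $\Lambda$-bi-Lipschitz, with $\Lambda$ independent of $x$ and $r$. They are causal isomorphisms for the rescaled metrics $P_x^*g_{x+rP_xp}$ and $(P'_x)^*g'_{\vphi(x)+rP'_xp}$, which are $\frac1{10}$-metrics if $\delta_n$ is small. Any fixed ball lies in the domain of $f_{x,r}$ for small $r$, and on it the rescaled metrics differ from $\eta$ by $O(r^\alpha)$, uniformly in $x\in K$.

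\begin{definition}
Two points $p,q$ form a \emph{null pair} if $\eta(q-p,q-p)=0$. A map $f:B_1\to\R^n$ is \emph{$\eps$-null} if $|\eta(f(q)-f(p),f(q)-f(p))|\le\eps$ for all null pairs in $B_1$. Its \emph{excess} is
\[
\Ex(f):=\inf\Big\{\sup_{B_1}|f-A|\ \Big|\ A\text{ a similarity}\Big\}.
\]
\end{definition}

\begin{Lemma}\label{lem:blowup}
\begin{itemize}
\item[(i)] If $x_j\in K$ and $r_j\to0$, then a subsequence of $f_{x_j,r_j}$ converges locally uniformly to a similarity. In particular, $\Ex(f_{x,r})\to0$ as $r\to0$, uniformly in $x\in K$.
\item[(ii)] For small $r$ the map $f_{x,r}$ is $O(r^\alpha)$-null, uniformly in $x\in K$.
\end{itemize}
\end{Lemma}
\begin{proof}
(i) By the Arzel\`a--Ascoli theorem, a subsequence of $f_j:=f_{x_j,r_j}$ converges to a bi-Lipschitz embedding $f:\R^n\to\R^n$. Its image is closed, and open by invariance of domain, so $f$ is a homeomorphism. By Lemma \ref{lem:comparison}, the null distances of both sequences of rescaled metrics converge locally uniformly to $\hat d_\eta$. Let $p\ll q$ in Minkowski space. For large $j$ the points $p,q$ are causally related for the $j$-th rescaled metric, hence so are $f_j(p),f_j(q)$. Passing to the limit in \eqref{eq:causal} gives $\hat d_\eta(f(p),f(q))=t(f(q))-t(f(p))$, i.e., $f(p)\le f(q)$. In the same way $f(p)\ll f(q)$ implies $p\le q$. Taking closures, we see that $f$ preserves $\le$ in both directions, and (A) applies.

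(ii) Write $f=f_{x,r}$, and let $p,q\in B_1$ be a null pair with $t(q)\ge t(p)$. By Lemma \ref{lem:comparison} (i) and (iii), the vertical line through $q$ meets $\partial J^+(p)$, taken for the rescaled metric, in a point $\tilde q$ with $|\tilde q-q|=O(r^\alpha)$. Then $f(\tilde q)\in\partial J^+(f(p))$. By the same lemma the bounded vector $u=f(\tilde q)-f(p)$ satisfies $t(u)-|\xi(u)|=O(r^\alpha)$, so $\eta(u,u)=O(r^\alpha)$. It remains to note that $|f(\tilde q)-f(q)|=O(r^\alpha)$.
\end{proof}

To obtain a rate in (i), we need a compactness result for the linearized problem.

\begin{Lemma}\label{lem:linear}
Let $v_j:B_1\to\R^n$ be continuous and uniformly bounded, and suppose that $\eta(q-p,v_j(q)-v_j(p))\to0$ uniformly over all null pairs in $B_1$. Then a subsequence converges uniformly on $B_{1/2}$ to a conformal Killing field.
\end{Lemma}
\begin{proof}
Let $\nu$ be the surface measure on the truncated null cone
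\[
N:=\{\ell\mid\tfrac1{12}<t(\ell)=|\xi(\ell)|<\tfrac16\}\sse B_{1/4}.
\]
For $\ell\in N$ let $G(\ell)$ be the linear map $w\mapsto\eta(\ell,w)\ell$. Then $\bar G:=\int G\,d\nu$ is invertible, because $\int\ell\otimes\ell\,d\nu$ is positive definite. By assumption $G(\ell)(v_j(p+\ell)-v_j(p))\to0$, so uniformly for $p\in B_{3/4}$
\[
v_j(p)=\int_N\bar G^{-1}G(\ell)\,v_j(p+\ell)\,d\nu(\ell)+o(1).
\]
We insert this formula into itself. The tangent space of $N$ at $\ell$ is the $\eta$-orthogonal complement of $\ell$. Hence the addition map $N\times N\to\R^n$ is a submersion at all pairs of non-parallel vectors, and since $n\ge3$ these have full $\nu\otimes\nu$-measure. The push-forward of $\nu\otimes\nu$ under addition is therefore absolutely continuous. Consequently there is an integrable matrix valued function $W$, supported in $B_{1/2}$, such that uniformly for $p\in B_{1/2}$
\[
v_j(p)=\int W(y)\,v_j(p+y)\,dy+o(1).
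\]
The integrals on the right are bounded and equicontinuous in $p$, by the continuity of translations in $L^1$. So a subsequence of $v_j$ converges uniformly on $B_{1/2}$ to a continuous $v$, and $\eta(\ell,v)$ is constant along lines in any null direction $\ell$. By (B) the mollifications of $v$ are conformal Killing fields. These form a finite dimensional space, which thus contains $v$.
\end{proof}

For $0<\theta<1$ we write $f^\theta(p):=\theta^{-1}f(\theta p)$, so that $(f_{x,r})^\theta=f_{x,\theta r}$. This operation maps similarities to similarities, whence $\Ex(f^\theta)\le\theta^{-1}\Ex(f)$.

\begin{Lemma}\label{lem:decay}
There is a constant $C_1=C_1(n,\Lambda)$ such that for every $\theta\in(0,\frac12)$ there are $e_\theta,C_\theta>0$ with the following property. If $f:B_1\to\R^n$ is $\Lambda$-bi-Lipschitz and $\eps$-null and $\Ex(f)\le e_\theta$, then
\[
\Ex(f^\theta)\le C_1\theta\,\Ex(f)+C_\theta\,\eps.
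\]
\end{Lemma}
\begin{proof}
Suppose that this fails for some $\theta$ and for the constant $C_1$ fixed below. Then there are $\Lambda$-bi-Lipschitz $\eps_j$-null maps $f_j$ with $\Ex_j:=\Ex(f_j)\to0$ and
\begin{equation}\label{eq:contra}
\Ex(f_j^\theta)>C_1\theta\,\Ex_j+j\eps_j.
\end{equation}
The left hand side is at most $\Ex_j/\theta$, so $\Ex_j>0$ and $\eps_j/\Ex_j\to0$. Choose similarities $A_j$ with $|f_j-A_j|\le2\Ex_j$ on $B_1$. For large $j$ they are $2\Lambda$-bi-Lipschitz. Hence the maps $A_j^{-1}f_j$ are $O(\eps_j)$-null, and we can write $A_j^{-1}f_j=\id+\Ex_jv_j$ with $|v_j|\le4\Lambda$. Expanding the square, we find for null pairs that
\[
\eta(q-p,v_j(q)-v_j(p))=O(\eps_j/\Ex_j+\Ex_j)\to0.
\]
By Lemma \ref{lem:linear} we may assume that $v_j$ converges uniformly on $B_{1/2}$ to a field $c+Bp+Q(p)$ as in (B). This polynomial is bounded by $4\Lambda$ on $B_{1/2}$, so $|Q(p)|\le C_2|p|^2$ with $C_2=C_2(n,\Lambda)$. On $B_\theta$ we now have
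\[
A_j^{-1}f_j(p)=\Ex_jc+\exp(\Ex_jB)p+\Ex_jQ(p)+o(\Ex_j),
\]
and the first two terms form a similarity. Composing with $A_j$ and rescaling, we obtain $\Ex(f_j^\theta)\le(2\Lambda C_2\theta+o(1))\Ex_j$. With $C_1:=2\Lambda C_2+1$ this contradicts \eqref{eq:contra}.
\end{proof}

\begin{Proposition}\label{prop:holder}
Let $\vphi:M\to M'$ be a locally bi-Lipschitz local causal isomorphism between spacetimes with locally $C^{0,\alpha}$-metrics, $0<\alpha\le1$. Then $\vphi$ is locally of class $C^{1,\beta}$ for every $\beta\le\alpha$ with $0<\beta<1$, and its differential is conformal at every point.
\end{Proposition}
\begin{proof}
We work in charts as above, with $K$ a closed ball. Choose $\theta\in(0,\frac12)$ with $C_1\theta\le\frac12\theta^\beta$. By Lemmas \ref{lem:blowup} and \ref{lem:decay} there are $r_1,C_3>0$ such that
\[
\Ex(f_{x,\theta r})\le\tfrac12\theta^\beta\,\Ex(f_{x,r})+C_3r^\beta\qquad(x\in K,\ r\le r_1).
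\]
Thus $m(r):=\sup_{x\in K}r^{-\beta}\Ex(f_{x,r})$ satisfies $m(\theta r)\le\frac12m(r)+C_3\theta^{-\beta}$. Being bounded on $[\theta r_1,r_1]$, it is bounded on $(0,r_1]$. Hence $\vphi$ differs from an affine map by $O(r^{1+\beta})$ on balls of radius $r$ centred in $K$, and (C) gives the regularity. Finally, $f_{x,r}\to(P_x')^{-1}d\vphi_xP_x$ as $r\to0$, and this map is a similarity by Lemma \ref{lem:blowup} (i).
\end{proof}

\subsection{Conformal maps and isometries}

We can now state our main result.

\begin{Theorem}\label{th:main}
Let $(M,g)$ and $(M',g')$ be Lipschitz spacetimes of dimension at least three, and let $\vphi:M\to M'$ be a local causal isomorphism. Then $\vphi$ and $\vphi^{-1}$ are locally of class $C^{1,\beta}$ for every $\beta<1$, and $\vphi^*g'=\Om^2g$ for a positive continuous function $\Om$.

In particular, this holds for every bijection between strongly causal Lipschitz spacetimes that preserves $\ll$ in both directions, and for every bijection between globally hyperbolic Lipschitz spacetimes that preserves $\le$ in both directions.
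\end{Theorem}
\begin{proof}
The dimensions agree since $\vphi$ is a homeomorphism. Apply Propositions \ref{prop:lipschitz} and \ref{prop:holder} to $\vphi$ and to $\vphi^{-1}$. The last statement follows from Lemma \ref{lem:global_local}.
\end{proof}

\begin{remark}
In dimension two the theorem fails even for Minkowski space, where each null coordinate may be replaced by an arbitrary increasing homeomorphism of it. Strong causality is used only in Lemma \ref{lem:global_local}. We have not investigated whether it can be weakened there to past and future distinction, as in \cite{Mal77}.
\end{remark}

It follows that each of the usual synthetic descriptions of a Lipschitz spacetime determines the metric tensor. For smooth metrics, results of type (iii) below were obtained in \cite{SS23,MSS25}.

\begin{Corollary}\label{cor:isometry}
Let $\vphi:M\to M'$ be a bijection between Lipschitz spacetimes of dimension at least three. Suppose that one of the following holds:
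\begin{itemize}
\item[(i)] $M$ and $M'$ are strongly causal and $\vphi$ preserves the time separation.
\item[(ii)] $M$ and $M'$ are strongly causal and $\vphi$ preserves the volume measure and, in both directions, the relation $\ll$.
\item[(iii)] There are locally Lipschitz and locally anti-Lipschitz time functions $\tau,\tau'$, whose gradients are timelike unit vectors almost everywhere, such that $\tau'\circ\vphi=\tau$ and $\vphi$ carries $\hat d_\tau$ to $\hat d_{\tau'}$.
\end{itemize}
Then $\vphi^*g'=g$, and $\vphi$ and $\vphi^{-1}$ are locally of class $C^{1,1}$.
\end{Corollary}
\begin{proof}
In each case $\vphi$ is a local causal isomorphism, by Lemma \ref{lem:global_local} or by Proposition \ref{prop:encoding}. So Theorem \ref{th:main} applies, and we first show that $\Om=1$. In case (i), strong causality and comparison with constant metrics in a chart give $\rho(\gamma(0),\gamma(s))/s\to\sqrt{-g(\dot\gamma(0),\dot\gamma(0))}$ as $s\downarrow0$, for every timelike $C^1$-curve $\gamma$. Applying this to $\gamma$ and $\vphi\circ\gamma$ yields $\Om=1$. In case (ii) we have $\Om^n=1$, and in case (iii) the chain rule gives $\Om=1$ almost everywhere.

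For the regularity we use a commutator argument in the style of \cite{CDS12}. Working in charts, fix $x$ and put $a:=d\vphi_x$, $H:=g'_{\vphi(x)}$ and $b(y):=d\vphi_y-a$. For $|y-x|\le\eps$ we have $b(y)=O(\eps^{1/2})$. Since $g$ and $g'\circ\vphi$ are Lipschitz, the equation $\vphi^*g'=g$ implies
\[
a^THb(y)+b(y)^THa=O(\eps).
\]
Let $\chi_\eps$ be a standard mollifier and $\vphi_\eps:=\vphi*\chi_\eps$, and integrate this relation against $\partial_k\chi_\eps(x-y)$. We find that the numbers $S_{ijk}:=H(\partial_i\vphi(x),\partial_j\partial_k\vphi_\eps(x))$ satisfy $S_{ijk}+S_{jik}=O(1)$. As they are symmetric in $j,k$,
\[
2S_{ijk}=(S_{ijk}+S_{jik})+(S_{ikj}+S_{kij})-(S_{jki}+S_{kji})=O(1).
\]
So the second derivatives of $\vphi_\eps$ are bounded, uniformly in $\eps$ and locally uniformly in $x$. Hence $\vphi$ is locally $C^{1,1}$, and by symmetry so is $\vphi^{-1}$.
\end{proof}

\section{Sharpness}\label{sec:sharp}

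We first note that the exponent $\beta=1$ is not attained in Theorem \ref{th:main}.

\begin{exm}
Let $Z(x):=2x^1x-\eta(x,x)e_1$, a conformal Killing field with $\mathcal L_Z\eta=4x^1\eta$, and let $\vphi(x):=x+\log|x|\,Z(x)$. On a small ball around $0$ this is a $C^1$-diffeomorphism, and
\[
\vphi^*\eta=(1+4x^1\log|x|)\,\eta+h_1+h_2.
\]
Here $h_1$ is homogeneous of degree one and smooth away from $0$, while $h_2=O(|x|^2\log^2|x|)$ has derivative $O(|x|\log^2|x|)$. Consequently $g:=\eta+(h_1+h_2)/(1+4x^1\log|x|)$ is a Lipschitz metric, and $\vphi$ is conformal from $g$ to $\eta$. But $\vphi(se_1)=(s+s^2\log|s|)e_1$ is not $C^{1,1}$.
\end{exm}

Our final result shows that the Lipschitz assumption cannot be replaced by $W^{1,p}$-regularity for any finite $p$, nor, by Morrey's embedding, by H\"older regularity of any exponent less than one. Thus the Riemannian theorem recalled in the introduction has no Lorentzian analogue.

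\begin{Theorem}\label{th:counter}
For every $n\ge3$ and $p<\infty$ there are $n$-dimensional globally hyperbolic spacetimes $M_1,M_2$ with continuous metrics of class $W^{1,p}_{\mathrm{loc}}$ such that:
\begin{itemize}
\item[(i)] There is a homeomorphism $M_1\to M_2$ which identifies the relations $\ll$ and $\le$, the time separation functions and the volume measures.
\item[(ii)] There is no locally bi-Lipschitz homeomorphism $M_1\to M_2$ that preserves $\ll$ in both directions, and there is no conformal $C^1$-diffeomorphism $M_1\to M_2$.
\end{itemize}
\end{Theorem}
\begin{proof}
Choose positive integers $k\ne l$ with $2k,2l>p$, and put $\omega(a,b):=a^{2k}+b^{2l}$. Let $X:=\R^2\times\mathbb T^{n-2}$, with coordinates $(a,b,z)$, and let $S:=\{a=b=0\}$. The tensor
\[
g_0:=-\omega\,da\,db+|dz|^2
\]
is a smooth Lorentzian metric on $X\setminus S$, which we time orient so that $a$ and $b$ increase to the future. We remove its degeneracy along $S$ in two different ways. Set
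\[
v:=\int_0^b\omega(a,s)\,ds=a^{2k}b+\frac{b^{2l+1}}{2l+1},\qquad u:=\int_0^a\omega(s,b)\,ds=b^{2l}a+\frac{a^{2k+1}}{2k+1}.
\]
The maps $(a,b)\mapsto(a,v)$ and $(a,b)\mapsto(u,b)$ are homeomorphisms of $\R^2$ and diffeomorphisms away from the origin. Let $M_1$ be $X$ with the smooth structure given by $(a,v,z)$, and let $M_2$ be $X$ with that given by $(u,b,z)$. On $M_1$,
\[
g_0=-da\,dv+H\,da^2+|dz|^2,\qquad H:=2ka^{2k-1}b,
\]
which is a continuous time oriented Lorentzian metric on all of $M_1$. Away from $S$, the derivatives of $H$ in the coordinates $(a,v)$ are
\[
\partial_vH=\frac{2ka^{2k-1}}{\omega},\qquad\partial_aH=2k(2k-1)a^{2k-2}b-\frac{4k^2a^{4k-2}b}{\omega}.
\]
Since $a^{2k}\le\omega$, the second is bounded on bounded sets, and $|\partial_vH|\le2k\,\omega^{-1/(2k)}$. As $|v|\le|b|\,\omega$, we get $\partial_vH=O(|v|^{-1/(2k)})$ on bounded sets. So $H\in W^{1,p}_{\mathrm{loc}}$. The same computation, with $k$ and $l$ exchanged, applies to $M_2$.

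(i) We claim that the identity of $X$ has the required properties. It is a smooth isometry away from the null set $S$, so it preserves volume. Along a causal curve of $M_1$ the functions $a$ and $b$ are continuous, non-decreasing away from $S$ and zero on $S$. Hence they are non-decreasing throughout. Between two points on $S$ we would have $a=b=0$ and then $\dot z=0$, so a causal curve meets $S$ at most once. Near $S$ the function $u+b$ has timelike gradient in $M_2$. If we use it as a parameter there, the curve is uniformly Lipschitz in $M_2$ on both sides of its intersection with $S$, hence across it. By symmetry, $M_1$ and $M_2$ have the same causal and timelike curves up to parametrization, and these have the same lengths. This proves (i).

Along causal curves $|\dot z|^2\le\omega\dot a\dot b$, so $a+b$ increases strictly. If $a+b$ is bounded towards one end of such a curve, then $a$, $b$ and $z$ converge. Therefore $\{a+b=0\}$ is a Cauchy hypersurface, and both spacetimes are globally hyperbolic.

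(ii) The map $(a,b,z)\mapsto(-a,-b,z)$ is a smooth isometry of $M_1$ that reverses time orientation, so the second statement follows from the first. Suppose that $\Psi:M_1\to M_2$ is a locally bi-Lipschitz homeomorphism preserving $\ll$ in both directions. We call the hypersurfaces $\{a=\mathrm{const}\}$ and $\{b=\mathrm{const}\}$ \emph{leaves}, and we first show that $\Psi$ permutes them.

Let $q_1\ll q_2\ll\dots$ be a sequence that does not converge. As above, $a(q_j)\to\infty$ or $b(q_j)\to\infty$. Say that $a(q_j)\to\infty$ and $b(q_j)\uparrow b_0\le\infty$. Then
\[
\bigcup_jI^-(q_j)=\{b<b_0\}.
\]
Indeed, if $b(q)<b_0$, then the length with respect to $-\omega\,da\,db$ of the straight segment in the $(a,b)$-plane from $q$ to $q_j$ tends to infinity. Once it exceeds the diameter of the torus, the segment lifts to a timelike curve from $q$ to $q_j$. The opposite inclusion is clear. Thus the proper subsets of $X$ of the form $\bigcup_jI^-(q_j)$ are exactly the sets $\{a<a_0\}$ and $\{b<b_0\}$ with $a_0,b_0\in\R$. They are permuted by $\Psi$, and so are their boundaries, the leaves. Two distinct leaves belong to the same family if and only if they are disjoint, so this property is preserved too.

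Now fix auxiliary complete Riemannian metrics on $M_1$ and $M_2$. For two points $q,q'$ on a leaf $L$ consider the number
\[
\lim_{L'\to L}\frac{\log\dist(q,L')}{\log\dist(q',L')},
\]
where $L'$ runs through the family of $L$. It is invariant under $\Psi$, since small distances near $q$ and $q'$ change only by bounded factors. In $M_1$ the leaves $\{a=\mathrm{const}\}$ are coordinate hypersurfaces and give the value $1$. The leaf $\{b=b'\}$ is the graph of $a\mapsto v(a,b')$, whose slope is locally uniformly bounded. Its distance from $q=(a,b,z)$ is therefore comparable to $|v(a,b')-v(a,b)|$ as $b'\to b$. This is comparable to $|b'-b|$ if $q\notin S$, and to $|b'-b|^{2l+1}$ if $q\in S$. So the largest value of the above limit in $M_1$ is $2l+1$. In $M_2$ it is $2k+1$, which contradicts $k\ne l$.
\end{proof}

\begin{remark}
The example does not rely on the causal bubbles that can occur for H\"older metrics \cite{CG12}. Let $\check I^+(q)$ be the future of $q$ in $M_1$ defined by piecewise smooth timelike curves, and write $q\preceq q'$ if $q'$ lies in its closure. The relation $\preceq$ is transitive, and we claim that it contains $\le$. For causal curves that avoid $S$ or end on $S$ this follows from the smooth theory. Let $(a(s),b(s),z(s))$ be a causal curve from $q=(0,0,z_0)$ to $q'$. The ray $\{a=v\ge0,\ z=z_0\}$ is timelike near $q$, so $\check I^+(q)$ contains the quadrant $\{a,b>0,\ z=z_0\}$, and $q\preceq(a(s),b(s),z_0)$. Translating the rest of the curve by $z_0-z(s)$ and letting $s\downarrow0$, we obtain $q\preceq q'$. The same argument applies to pasts and to $M_2$.
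\end{remark}

\end{document}
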